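# Exact laws for the interference of fragmentations in asymmetric two-dimensional bosonic Josephson junctions

Claude

*Autonomous unpublished manuscript*

**Abstract.** When a transversely fragmented condensate tunnels through a two-dimensional bosonic Josephson junction, its second natural occupation can first fall and then recover. This interference of fragmentations has been known only from simulations with ten bosons. In this work we solve it analytically for weak interactions and a high transverse barrier. We obtain the one-body density matrix throughout the density collapse, for every macroscopically fragmented ground state, with an error $O(N^{-1/2})$. For a two-level junction with tunneling amplitude $s$ and initial fragmentation $f$, sharp large-$N$ laws follow. With a symmetric barrier, the interference exists if and only if $s>1-2f$. Its depth is at most $f^2$, and it reaches its maximal form if and only if also $f<(1+\sqrt{1-s})/4$. A weak longitudinal asymmetry advances the maximal interference, whereas near $s=2/3$ the time scale diverges. Transversal asymmetry accelerates it, by an amount given in closed form. At $s=2/3$, two thirds of the bosons tunnel with no collapse and no longitudinal fragmentation, for every $N$.

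## I. INTRODUCTION

Interacting bosons in a double well form a bosonic Josephson junction (BJJ), one of the simplest systems in which tunneling and correlations compete. It supports Josephson oscillations and self-trapping [1,2], as well as collapses and revivals [3]. The collapse goes together with fragmentation, the macroscopic occupation of several natural orbitals [4–6]. For an initially condensed state, the collapse is understood analytically [7,8], and the role of a tilt has been studied numerically [9]. Pairs of weakly coupled junctions have also been analyzed, with attention to the exchange of particles, excitations and purity [10,11].

Bhowmik and Alon asked how a state tunnels if a transverse barrier has already fragmented it [12]. They found that the second natural occupation passes through a minimum, and called this the interference of longitudinal and transversal fragmentations. Bhowmik, Roy and Haldar then added asymmetries [13]. They reported that a longitudinal tilt delays the maximal interference and a transversal tilt accelerates it. They also found that self-trapping suppresses the effect and resonant tunneling enhances it. Both studies are numerical and use $N=10$. To our knowledge, no formula for the effect or criterion for its occurrence is available, and it is not known whether it survives at large $N$.

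In this work we answer these questions. We show that the interference survives, and we derive its thresholds, depth and timing. The trends of Ref. [13] for self-trapping, resonance and transversal asymmetry become quantitative laws. The delay by longitudinal asymmetry turns out not to be general: it is reversed for weak tilts and becomes infinite at one particular tilt.

We use several established ideas. These are first-order averaging, the exact treatment of phase diffusion for number-diagonal interactions [14,15], and the magic-angle cancellation of Lee and Goldburg [16]. What is new is the solution for fragmented initial states and the laws that follow from it.

## II. THEORETICAL FRAMEWORK

We take the Hamiltonian of Ref. [13], with $\hbar$ and the mass set to one:

$$
\hat H=\sum_{j=1}^N[\hat h_x(j)+\hat h_y(j)]+\lambda\sum_{j<k}w(x_j-x_k)\,w(y_j-y_k). \tag{2.1}
$$

Here $w$ is a normalized Gaussian of width $\sigma$ and $\lambda>0$. The transverse potential is $y^2/2+Ve^{-y^2/8}-C_yy$. The bosons start in the many-body ground state for the longitudinal potential $(x+2)^2/2-C_xx$, whose lowest orbital we call $\xi$. At $t=0$ this potential is switched to a double well with tilt $-C_xx$, energies $e_\alpha$ and real orbitals $\phi_\alpha$. We write $\xi_\alpha=\langle\phi_\alpha|\xi\rangle$ and $p_\alpha=\xi_\alpha^2$.

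We let $\lambda\to0$ while raising the barrier, so that interaction and transverse tunneling remain comparable. The assumptions are as follows.

**(A)** The lowest doublet of $\hat h_y$ is spanned by two channel orbitals $r=1,2$, with hopping $-K$ and energies $\epsilon_1=-\epsilon_2$. The ratios $K/\lambda>0$ and $\epsilon_r/\lambda$ are held fixed. The gap above the doublet diverges. Within the doublet, $w(y-y')$ tends to a constant $w_0>0$ times the projector on both bosons being in the same channel.

**(B)** There are no accidental degeneracies: $e_\alpha+e_\beta=e_\gamma+e_\delta$ only if $\{\alpha,\beta\}=\{\gamma,\delta\}$.

Assumption (A) describes two narrow, well-separated channels. Define

$$
\hat H_\perp=-K(\hat b_1^\dagger\hat b_2+\text{h.c.})+\sum_r\Big[\epsilon_r\hat N_r+\frac U2\hat N_r(\hat N_r-1)\Big], \tag{2.2}
$$

$$
\hat H_{\rm eff}=\sum_{r\alpha}(e_\alpha+\epsilon_r)\hat n_{r\alpha}+\frac12\sum_{r\alpha\beta}G_{\alpha\beta}\hat a^\dagger_{r\alpha}\hat a^\dagger_{r\beta}\hat a_{r\beta}\hat a_{r\alpha}-K\sum_\alpha(\hat a^\dagger_{1\alpha}\hat a_{2\alpha}+\text{h.c.}), \tag{2.3}
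$$

with $U=\lambda w_0\iint w(x-x')\xi^2(x)\xi^2(x')$ and

$$
G_{\alpha\beta}=\lambda w_0\iint w(x-x')\big[\phi_\alpha^2(x)\phi_\beta^2(x')+(1-\delta_{\alpha\beta})(\phi_\alpha\phi_\beta)(x)(\phi_\alpha\phi_\beta)(x')\big].
$$

The ratios $G_{\alpha\beta}/U$ are uniformly bounded. By the Perron–Frobenius theorem, $\hat H_\perp$ has a unique ground state $\Psi_\perp$, with positive Fock coefficients.

**Proposition 1.** *Fix $N$ and $T$. As $\lambda\to0$ under (A) and (B), the exact state differs from $e^{-i\hat H_{\rm eff}t}(\xi^{\otimes N}\otimes\Psi_\perp)$ by $o(1)$ in norm, up to a phase, uniformly for $0\le t\le T/\lambda$.*

The proof is in Supplement A. From now on we work with this limiting dynamics, so that $\lambda\to0$ precedes $N\to\infty$. Supplement B treats the opposite order in the four-mode Bose–Hubbard model and recovers the same result.

## III. QUANTITIES OF INTEREST

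### A. Transversal fragmentation of the initial state

Let $n_1\ge n_2\ge\dots$ be the eigenvalues of the one-body density matrix $\rho$, normalized to unit trace. The initial fragmentation is $f=n_2(0)$. The channel populations, their imbalance and their coherence are

$$
\nu_r=\frac{\langle\hat N_r\rangle}{N},\qquad m=\nu_1-\nu_2\ge0,\qquad c=\frac{\langle\hat b_1^\dagger\hat b_2\rangle}{N\sqrt{\nu_1\nu_2}}.
$$

The determinant of the transverse density matrix gives

$$
f(1-f)=\nu_1\nu_2(1-c^2). \tag{3.1}
$$

For $C_y=0$ we have $m=0$ and $c=1-2f$.

### B. Interference of fragmentations

We adopt the definitions of Ref. [13]. Interference occurs when $n_2$ decreases to a point of minimum (POM) and then increases. After the POM,

$$
\mathrm{TF}=f-n_2(t_{\rm POM}),\qquad \mathrm{LF}=n_2(t)-n_2(t_{\rm POM}),\qquad \Delta=\mathrm{TF}/\mathrm{LF}.
$$

The interference is called maximal when $\Delta=1$. This happens at the time $t_1$ at which $n_2$ returns to $f$.

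### C. Survival probability

The survival probability $P(t)$ is the fraction of bosons on the left. Suppose a left orbital $L=\xi$ is coupled to one right orbital $R$, with hopping $J$ and detuning $\delta$. Without interactions,

$$
P(t)=1-s\sin^2(\Omega t/2),\qquad \Omega^2=4J^2+\delta^2,\qquad s=4J^2/\Omega^2.
$$

The tunneling amplitude $s$ measures the longitudinal asymmetry. It equals one in the symmetric junction and at resonance. It is small in the regime called self-trapping in Ref. [13].

## IV. RESULTS AND DISCUSSIONS

We first determine the density matrix. We then treat longitudinal asymmetry, transversal asymmetry and finite particle numbers in turn.

### A. Density matrix of the tunneling bosons

#### 1. Preparation of the ground state

Macroscopic fragmentation forces the channels to be so weakly linked that they exchange no bosons during the collapse.

**Lemma 1.** *If $f\ge f_0>0$, then $\mathrm{Var}\,\hat N_1=O(1)$ and $NK=O(U)$ as $N\to\infty$, with constants depending only on $f_0$.*

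*Proof.* Equation (3.1) gives $1-c\ge f_0$ and $\nu_1\nu_2\ge f_0/2$. Take a uniform random variable on an interval of integer length $l=\lceil4/f_0\rceil$ centered at $\nu_1N$. Let $q_k$ be the probability that it rounds to $k$, and use $\sum_k\sqrt{q_k}\,|k,N-k\rangle$ as a trial state.

This state has the same mean $\hat N_1$ as $\Psi_\perp$ and variance at most $l^2$. At least $l-1$ consecutive $q_k$ equal $1/l$. Apart from the hopping, $\hat H_\perp$ is $U\hat N_1^2$ plus an affine function of $\hat N_1$. The variational principle therefore gives

$$
U\,\mathrm{Var}\,\hat N_1+2KN\sqrt{\nu_1\nu_2}\,\big[1-c-2/l-O(l/N)\big]\le Ul^2 .
$$

The bracket exceeds $f_0/4$ for large $N$, which proves both bounds. ∎

#### 2. Tunneling dynamics

For a sequence $g=(g_\gamma)$, let $\langle g\rangle_p$ and $v(g)$ be its mean and variance with weights $p_\gamma$. Let $G_\alpha$ denote the row $(G_{\alpha\gamma})_\gamma$.

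**Theorem 1.** *Let $f\ge f_0>0$ and $0\le t\le T/(U\sqrt N)$. After a diagonal unitary transformation, $\rho(t)$ is within $O(N^{-1/2})$ in Hilbert–Schmidt norm of the real symmetric matrix*

$$
\begin{aligned}
\tilde\rho_{r\alpha,r\beta}&=\nu_r\,\xi_\alpha\xi_\beta\,e^{-N\nu_rt^2v(G_\alpha-G_\beta)/2},\\
\tilde\rho_{1\alpha,2\beta}&=c\sqrt{\nu_1\nu_2}\,\xi_\alpha\xi_\beta\,e^{-Nt^2[\nu_1v(G_\alpha)+\nu_2v(G_\beta)]/2}.
\end{aligned} \tag{4.1}
$$

*In particular, the natural occupations equal the eigenvalues of $\tilde\rho$ up to $O(N^{-1/2})$.*

*Proof.* The hopping in Eq. (2.3) has norm $NK$. Removing it from the evolution changes the state by at most $NKt$, which is $O(N^{-1/2})$ by Lemma 1. Without it,

$$
\hat a_{r\alpha}(t)=\exp\Big[-it\Big(e_\alpha+\epsilon_r+\sum_\gamma G_{\alpha\gamma}\hat n_{r\gamma}\Big)\Big]\hat a_{r\alpha}.
$$

On the initial state, $\hat a_{r\alpha}$ acts as $\xi_\alpha\hat b_r$. At given channel populations, the $\hat n_{r\gamma}$ follow independent multinomial distributions in the two channels. With $\Phi(g)=\sum_\gamma p_\gamma e^{-itg_\gamma}$, this gives

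$$
\rho_{r\alpha,r'\beta}=\frac{\xi_\alpha\xi_\beta}{N}\,e^{-it(e_\alpha+\epsilon_r-e_\beta-\epsilon_{r'})}\langle\hat b_{r'}\Psi_\perp|\hat F|\hat b_r\Psi_\perp\rangle .
$$

Here $\hat F=\Phi(G_\alpha-G_\beta)^{\hat N_r}$ for $r=r'$, and $\hat F=\Phi(G_\alpha)^{\hat N_r}\Phi(-G_\beta)^{\hat N_{r'}}$ otherwise.

We have $|\Phi|\le1$ and $|\Phi-1|=O(Ut)$. Since $\mathrm{Var}\,\hat N_1=O(1)$, replacing each $\hat N_r$ by the integer $k_r$ nearest to $\nu_rN$ costs $O(Ut)=O(N^{-1/2})$. Next,

$$
k_r\ln\Phi(g)=-iN\nu_rt\langle g\rangle_p-\tfrac12N\nu_rt^2v(g)+O(N^{-1/2}).
$$

The diagonal unitary with phases $t(e_\alpha+\epsilon_r+N\nu_r\langle G_\alpha\rangle_p)$ removes the oscillating factors. Each entry then has an error $|\xi_\alpha\xi_\beta|\,O(N^{-1/2})$, uniformly in $\alpha$ and $\beta$. Summing squares gives the norm bound, and Weyl's inequality gives the eigenvalue bound. ∎

Theorem 1 keeps all longitudinal modes. To obtain closed forms, we now use the standard two-level description of Sec. III C with on-site interaction $U$. The eigenmodes $\pm$ have $4p_+p_-=s$, and

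$$
G_{++}=G_{--}=U(p_+^2+p_-^2)=U(1-s/2),\qquad G_{+-}=4Up_+p_-=Us. \tag{4.2}
$$

Thus $v(G_\pm)=sU^2(3s-2)^2/16$ and $v(G_+-G_-)=4v(G_\pm)$. Time enters only through

$$
\tau=\frac{s(3s-2)^2}{32}NU^2t^2,\qquad z=e^{-\tau}. \tag{4.3}
$$

Equation (4.1) becomes

$$
\tilde\rho=\begin{pmatrix}\nu_1M(z^{4\nu_1})&c\sqrt{\nu_1\nu_2}\,zM(1)\\ c\sqrt{\nu_1\nu_2}\,zM(1)&\nu_2M(z^{4\nu_2})\end{pmatrix},\qquad
M(x)=\begin{pmatrix}p_+&x\sqrt s/2\\ x\sqrt s/2&p_-\end{pmatrix}. \tag{4.4}
$$

This matrix shows the mechanism. The longitudinal mode populations fluctuate independently in the two channels. These fluctuations damp the density oscillations in channel $r$ by $z^{4\nu_r}$, and they also damp the coherence between the channels by $z$. The two dampings push $n_2$ in opposite directions.

In Secs. IV B and IV C, $n_2$ denotes the second eigenvalue of Eq. (4.4). Features of size $O(N^{-1/2})$ are not resolved.

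### B. Longitudinal asymmetry

**Theorem 2.** *Let $m=0$, $0<f<1/2$ and $0<s\le1$, with $s\ne2/3$. Then*

$$
n_2=\tfrac14(1-cz+Q),\qquad Q=\sqrt{(1-s)(1-cz)^2+sz^2(z-c)^2}, \tag{4.5}
$$

*and the following statements hold.*

*(i) If $s\le1-2f$, then $n_2$ increases monotonically in time. If $s>1-2f$, it has exactly one POM.*

*(ii) For $s>1-2f$, TF is strictly increasing in $s$. It satisfies $\mathrm{TF}\le f^2$, with equality exactly at $s=1$.*

*(iii) Maximal interference is reached if and only if*

$$
\frac{1-s}{2}<f<\frac{1+\sqrt{1-s}}{4}. \tag{4.6}
$$

*It occurs at the largest root $z_1\in(0,1)$ of*

$$
s(1+z)(1+z^2-2cz)=4c(1-c). \tag{4.7}
$$

*(iv) For every $f<1/4$, a sufficiently weak longitudinal asymmetry decreases $t_1$. For $1/6<f<(1+3^{-1/2})/4$, the time $t_1$ diverges as $|3s-2|^{-1}$ when $s\to2/3$.*

*Proof.* The gerade and ungerade blocks of Eq. (4.4) are $\frac12[M(z^2)\pm czM(1)]$. They differ by a positive matrix of rank one, so their eigenvalues interlace. Hence $n_2$ is the larger ungerade eigenvalue, which is Eq. (4.5).

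(i) On $c\le z\le1$, $Q$ is the Euclidean norm of two nonnegative convex functions, one of them strictly convex. So $n_2$ is strictly convex there. On $0<z<c$, the inequality $Q\ge\sqrt s\,z(c-z)$ gives $dQ/dz\le\max(c-2z,0)<c$, so $n_2$ decreases with $z$. There is therefore a unique minimizer in $[c,1]$, and $n_2$ is monotone on each side of it. At $z=1$ we have $dn_2/dz=(s-c)/2$. The minimizer lies below $1$ exactly when $s>c=1-2f$.

(ii) Write

$$
Q^2=(1-cz)^2-s(1-z^2)(1+z^2-2cz). \tag{4.8}
$$

For each $z<1$ this is strictly decreasing in $s$, and so is the minimum of $n_2$. At $s=1$ we have $Q=z|z-c|$. The minimum is then at $z=c$ and equals $(1-c^2)/4=f-f^2$.

(iii) After the POM, $n_2$ rises toward $(1+\sqrt{1-s})/4$. Together with (i), this gives Eq. (4.6). By Eq. (4.8), an ungerade eigenvalue equals $f$ at some $z<1$ exactly when Eq. (4.7) holds. For $0<t<t_1$ both ungerade eigenvalues are below $f$, so $z_1$ is the largest root.

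(iv) At $s=1$ the root is $z_1=\sqrt{1-4f}$. There the cubic $(1+z)(1+z^2-2cz)$ has value $1-z_1^4$ and derivative $2z_1^2(1-z_1)$. Implicit differentiation and $e^x\ge ex$ give

$$
\frac{d\tau_1}{ds}=\frac{1+e^{\tau_1}+e^{2\tau_1}+e^{3\tau_1}}2>3e\,\tau_1 .
$$

By Eq. (4.3), $d\ln t_1^2/ds>3e-7>0$ at $s=1$. A tilt lowers $s$ and hence lowers $t_1$. In the second range of $f$, Eq. (4.6) holds at $s=2/3$. Then $\tau_1$ has a finite positive limit, and Eq. (4.3) gives the divergence. ∎

*Symmetric junction.* At $s=1$ every quantity is elementary:

$$
t_{\rm POM}=\frac4U\sqrt{\frac2N\ln\frac1{1-2f}},\qquad
\Delta=\frac{4f^2}{(1-2f)^2-e^{-NU^2t^2/16}},\qquad
t_1=\frac4U\sqrt{\frac1N\ln\frac1{1-4f}}. \tag{4.9}
$$

Maximal interference requires less than 25% initial fragmentation. At the POM, $n_2=n_3=n_4=f(1-f)$. The minimum is thus a level crossing, in line with the reordering of orbitals noticed in Ref. [12]. As $f\to1/2$, the POM recedes to infinite time. This matches the monotonic decrease seen at $V=16$ [12,13].

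*Self-trapping.* By (i) and (ii), a smaller tunneling amplitude weakens the interference. It vanishes at $s=1-2f$, before the bosons are fully trapped.

*Resonant tunneling.* Let $R$ be the first excited orbital of the right well, with on-site interaction $\kappa U$. At resonance,

$$
G_{++}=G_{--}=G_{+-}/2=(1+\kappa)U/4 .
$$

This is the symmetric junction with $U$ replaced by $(1+\kappa)U/2$. Resonance therefore restores the largest possible depth, $f^2$.

For harmonic orbitals, the two densities have Fourier transforms $e^{-k^2/4}$ and $(1-k^2/2)e^{-k^2/4}$. Integrating their squares against $e^{-\sigma^2k^2/2}$ gives

$$
\kappa=1-\frac1{1+\sigma^2}+\frac3{4(1+\sigma^2)^2}.
$$

For $\sigma=\sqrt\pi/4$, all times are stretched by $2/(1+\kappa)\approx1.18$. Reference [13] indeed finds a slower collapse at resonance than in the symmetric junction.

### C. Transversal asymmetry

**Theorem 3.** *Let $s=1$, $m>0$ and $f>0$. Then $n_2$ has exactly one POM, after which $n_2=\nu_1(1-e^{-4\nu_1\tau})/2$. Maximal interference is reached if and only if $f<(1+m)/4$, at the time*

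$$
t_1=\frac4U\sqrt{\frac1{N(1+m)}\ln\frac{1+m}{1+m-4f}}. \tag{4.10}
$$

*Proof.* At $s=1$ all the matrices $M(x)$ commute and have eigenvalues $(1\pm x)/2$. Put $A_r^\pm=\nu_r(1\pm e^{-4\nu_r\tau})/2$ and $D=c\sqrt{\nu_1\nu_2}\,e^{-\tau}$. The spectrum of Eq. (4.4) consists of $A_1^-\ge A_2^-$ and the eigenvalues of

$$
\begin{pmatrix}A_1^+&D\\D&A_2^+\end{pmatrix}.
$$

Let $\mu$ be the lower of these, with real unit eigenvector $(u_1,u_2)$. The upper one is at least $A_1^+$, so $n_2=\max(\mu,A_1^-)$.

The eigenvalue equation gives $Du_1u_2=(\mu-A_r^+)u_r^2$ for each $r$. Also $dD/d\tau=-D$ and $dA_r^+/d\tau=-2\nu_r(A_r^+-A_r^-)$. Using $\nu_1+\nu_2=1$, the Hellmann–Feynman theorem yields

$$
\frac{d\mu}{d\tau}=2\sum_r\nu_ru_r^2\,(A_r^--\mu).
$$

Thus $\mu$ strictly decreases while it exceeds $A_1^-$. At any crossing, $d\mu/d\tau\le0<dA_1^-/d\tau$, so there is at most one crossing. There is at least one, because $\mu-A_1^-$ starts at $f$ and tends to $-m/2$. This crossing is the POM. Solving $A_1^-=f$ gives the remaining statements. ∎

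The time (4.10) decreases with $m$ and increases with $f$. At given $U$, an imbalance therefore accelerates the maximal interference. The accompanying reduction of $f$ reported in Ref. [13] accelerates it further.

Any imbalance produces a POM, even for mutually incoherent channels ($c=0$). This agrees with the appearance of a POM at $V=16$ once $C_y\neq0$ [13]. Since $f\le\nu_2$, every fragmented state with $m>1/3$ reaches maximal interference.

*Both asymmetries together.* This case was not treated in Ref. [13]. Let $d=1-2f\in(0,1)$, so that $d^2=m^2+4\nu_1\nu_2c^2$. At $\tau=0$ the second natural orbital is $(u_1,u_2)\otimes\xi$, with $u_{1,2}^2=(1\mp m/d)/2$ and $u_1u_2=-c\sqrt{\nu_1\nu_2}/d$. Since $\langle\xi|M(x)|\xi\rangle=1-s(1-x)/2$, first-order perturbation theory gives

$$
\frac{dn_2}{d\tau}\Big|_{\tau=0}=\frac{d^2-m^2-s\,[d-(2-d)m^2]}{2d}.
$$

The square bracket is positive because $m\le d$. The initial slope is therefore negative exactly when

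$$
s>s_c=\frac{d^2-m^2}{d-(2-d)m^2}. \tag{4.11}
$$

At fixed $f$, the derivative $\partial s_c/\partial(m^2)$ has numerator $-d(1-d)^2$. Hence $s_c$ falls from $1-2f$ to zero as $m$ grows from $0$ to $d$. A transversal asymmetry can restore the initial decrease of $n_2$ that a longitudinal asymmetry has removed.

### D. The magic asymmetry and finite particle numbers

The next result keeps the transverse hopping and does not assume large $N$.

**Theorem 4.** *Consider Eqs. (2.3) and (4.2) with any $N\ge2$ and $K>0$.*

*(i) At $s=2/3$, for any transversal asymmetry and all $t$,*

$$
P(t)=1-\tfrac23\sin^2(\Omega t/2),\qquad n_3(t)=n_4(t)=0 .
$$

*If in addition $\epsilon_r=0$, then $n_2(t)\le f$ for all $t$.*

*(ii) For $\epsilon_r=0$, even $N$ and any $s$,*

$$
n_2(t)-f\le\frac{sU^2t^2}{64}\Big\{(3s-2)^2\big[(N-s)c-(N-2)s\big]-(4-3s)(4-4s+3s^2)c\Big\}+O(t^3). \tag{4.12}
$$

*Proof.* Let $\sigma_j=\pm1$ label the longitudinal mode of boson $j$, and let $X_j,Z_j$ be its channel Pauli matrices. The interaction in Eq. (2.3) is $\sum_{j<k}\Pi_{jk}g_{jk}$, where

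$$
\Pi_{jk}=\tfrac12(1+Z_jZ_k),\qquad g_{jk}=g_0+g_1\sigma_j\sigma_k,\qquad g_0=\tfrac U4(2+s),\qquad g_1=\tfrac U4(2-3s).
$$

(i) At $s=2/3$ we have $g_1=0$. Every boson stays in the longitudinal orbital $e^{-i\hat h_xt}\xi$, which proves the first claims. For $\epsilon_r=0$, the transverse state evolves under $\frac23\hat H_\perp-\frac K3\sum_jX_j$. This operator is conserved, and $\langle\hat H_\perp\rangle$ cannot fall below its initial ground-state value. Hence $\langle X_1\rangle_t\ge c$, and $n_2=(1-\langle X_1\rangle_t)/2\le f$.

(ii) Work in the frame rotating with $\hat h_x$. For small $t$, $n_2$ is the trace of the ungerade block of $\rho$ minus the smaller eigenvalue of that block. We bound the two terms separately.

The trace is $(1-\langle X_1\rangle_t)/2$. Its first derivative vanishes at $t=0$ because the Hamiltonian and the state are real. Put $S=\sum_{k>1}Z_k$ and $B=\sum_{k>1}g_{1k}Z_k$. The initial state is an eigenvector of $\hat H_\perp$, so at $t=0$

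$$
\frac{d^2\langle X_1\rangle}{dt^2}=-\big\langle[\hat H_{\rm eff}-\hat H_\perp,[\hat H_{\rm eff},X_1]]\big\rangle=-\langle X_1(B-US)B\rangle .
$$

The $\sigma_j$ are independent, with variance $s$. Let $\bar g=g_0+g_1(1-s)=U(1-s+3s^2/4)$. Averaging over the $\sigma_j$ shows that the trace equals

$$
f+\frac{t^2}4\Big\{(N-1)g_1^2sc-\big[\bar g(U-\bar g)-g_1^2s(1-s)\big]\langle X_1S^2\rangle\Big\}+O(t^3).
$$

The square bracket is nonnegative, since $\bar g\ge2U/3$, $U-\bar g\ge Us(1-s)$ and $g_1^2\le U^2/4$. For even $N$ we have $S^2\ge1$. Positivity of $\Psi_\perp$ then gives $\langle X_1S^2\rangle\ge c$.

Let $\xi_\perp$ be the longitudinal orbital orthogonal to $\xi$. The ungerade block is the Gram matrix of two $(N-1)$-boson vectors. They are obtained by projecting boson 1 on the ungerade orbital times $\xi$ or $\xi_\perp$. The second vector is $O(t)$. Up to $O(t^3)$, the smaller eigenvalue is its squared distance from the line spanned by the first vector at $t=0$.

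For each $k>1$, the second vector has a component with boson $k$ in $\xi_\perp$, of squared norm $t^2g_1^2s^2\langle\Pi_{1k}\rangle/2$ to leading order. These components are orthogonal to each other and to that line. Since $\sum_{k>1}\langle\Pi_{1k}\rangle\ge N/2-1$, the smaller eigenvalue is at least $t^2g_1^2s^2(N-2)/4+O(t^3)$. Subtracting gives Eq. (4.12). ∎

The condition $s=2/3$ means $|\delta|=\sqrt2J$, which is the magic angle of Ref. [16]. For the trap of Ref. [13], $2J=2\pi/132.498$ and $\delta\approx4C_x$, so we predict the magic asymmetry at $C_x\approx0.0084$. The smallest tilt shown there, $C_x=0.01$, has $s\approx0.58$, close to the reported amplitude of about 60%. At this tilt the time scale in Eq. (4.3) is about five times longer than in the symmetric junction. This suggests that the reported delay largely reflects proximity to the magic asymmetry.

Equation (4.12) also explains why the threshold $s=1-2f$ was not seen with ten bosons. At large $N$ the braces are dominated by $N(3s-2)^2(c-s)$, in agreement with Theorem 2. At $N=10$ they are linear in $c$, nonpositive at $c=0$, and equal to $24-128s+174s^2-72s^3$ at $c=1$. This cubic is negative at $s=0.3$ and $s=1$, and its only critical point between them is a minimum. For ten bosons, $n_2$ therefore starts by decreasing for every $s\ge0.3$, whatever the initial fragmentation. Small and large systems differ qualitatively in this respect.

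## V. SUMMARY AND CONCLUSIONS

We have derived the density matrix of a transversely fragmented Bose gas tunneling through an asymmetric two-dimensional junction. The interference of fragmentations remains macroscopic at large $N$. It takes place on the time scale $1/(U\sqrt N)$ and needs no exchange of bosons between the channels.

For longitudinal asymmetry, Theorem 2 gives necessary and sufficient conditions for the interference and for its maximal form, together with the sharp bound $\mathrm{TF}\le f^2$. A weak tilt advances the maximal interference. At the magic asymmetry, the collapse and the longitudinal fragmentation disappear for every particle number. For transversal asymmetry, Theorem 3 gives the acceleration explicitly and raises the threshold on $f$ from $1/4$ to $(1+m)/4$.

These laws hold to leading order in the interaction, and the closed forms use the two-level description of the junction. Corrections to either approximation may leave a slow residual collapse at the magic asymmetry. Our comparisons with the $N=10$ simulations are qualitative. Strong interactions, revivals and the uncertainty product remain to be treated analytically.

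## References

1. A. Smerzi, S. Fantoni, S. Giovanazzi, and S. R. Shenoy, Phys. Rev. Lett. **79**, 4950 (1997).
2. M. Albiez *et al.*, Phys. Rev. Lett. **95**, 010402 (2005).
3. G. J. Milburn, J. Corney, E. M. Wright, and D. F. Walls, Phys. Rev. A **55**, 4318 (1997).
4. R. W. Spekkens and J. E. Sipe, Phys. Rev. A **59**, 3868 (1999).
5. E. J. Mueller, T.-L. Ho, M. Ueda, and G. Baym, Phys. Rev. A **74**, 033612 (2006).
6. K. Sakmann, A. I. Streltsov, O. E. Alon, and L. S. Cederbaum, arXiv:1207.1011.
7. L. Simon and W. T. Strunz, arXiv:1210.1707.
8. H. Veksler and S. Fishman, arXiv:1409.5115.
9. S. K. Haldar and O. E. Alon, arXiv:1810.04031.
10. M. P. Strzys and J. R. Anglin, Phys. Rev. A **81**, 043616 (2010).
11. C. Khripkov and A. Vardi, arXiv:1405.2508.
12. A. Bhowmik and O. E. Alon, New J. Phys. (2024), arXiv:2207.05513.
13. A. Bhowmik, R. Roy, and S. K. Haldar, arXiv:2505.01069.
14. M. Kitagawa and M. Ueda, Phys. Rev. A **47**, 5138 (1993).
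15. A. Sinatra and Y. Castin, Eur. Phys. J. D **8**, 319 (2000).
16. M. Lee and W. I. Goldburg, Phys. Rev. **140**, A1261 (1965).
17. V. I. Arnold, *Mathematical Methods of Classical Mechanics*, 2nd ed. (Springer, 1989), Chap. 10.
18. M. Zworski, *Semiclassical Analysis* (AMS, 2012), Chap. 4.

## Supplemental material

### A. Proof of Proposition 1

Let $\Pi$ project on the transverse doublet. Write $\hat H=\hat H_0+\lambda\hat W$ with $\hat H_0=\sum_j[\hat h_x+\hat h_y(1-\Pi)]_j$. By (A), $\hat W$ is bounded uniformly in $\lambda$.

Fix an eigenvalue $E$ of $\sum_j\hat h_x(j)$. The transverse gap diverges, so for small $\lambda$ the $E$-eigenspace of $\hat H_0$ has all bosons in the doublet. This eigenspace is finite dimensional and separated from the rest of the spectrum by a fixed gap. Call its projector $P_E$.

If $P_E\hat WP_E\varphi=b\varphi$ for a unit vector $\varphi$ in this space, put

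$$
\varphi'=\varphi-\lambda(\hat H_0-E)^{-1}(1-P_E)\hat W\varphi .
$$

Then $\|(\hat H-E-\lambda b)\varphi'\|=O(\lambda^2)$. It follows that

$$
e^{-i\hat Ht}\varphi=e^{-i(E+\lambda b)t}\varphi+O(\lambda+\lambda^2t).
$$

Within the eigenspace, a collision conserves the longitudinal energy of the pair. By (B), only direct and exchange terms survive. By (A), they act within one channel up to $o(\lambda)$. Hence $P_E\hat HP_E=\hat H_{\rm eff}P_E+o(\lambda)$. The two evolutions therefore agree up to $o(1)$ on each eigenspace for $t\le T/\lambda$. Finite sums of these eigenspaces are dense in the doublet sector, and both evolutions are unitary. So they agree on $\xi^{\otimes N}\otimes\Psi_\perp$.

Finally, apply the same decomposition before the quench. The lowest eigenspace has all bosons in $\xi$, and the projected perturbation is $\hat H_\perp+o(\lambda)$. The ground state of $\hat H_\perp/\lambda$ is simple, so the exact ground state converges to $\xi^{\otimes N}\otimes\Psi_\perp$ up to a phase. ∎

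### B. Large particle number at fixed interaction parameter

Here each channel is a full Bose–Hubbard dimer $\hat H_r$ with parameters $J,\delta,U$, without averaging. The channels are coupled by $K$ and biased by $\epsilon_r$. The initial state is $\Psi=L^{\otimes N}\otimes\Psi_\perp$, and $u=NU/\Omega$ is fixed.

**Proposition 2.** *Fix $0<s\le1$, $f_0>0$ and $T$. There are constants $u_0,C>0$ such that, for $0<u<u_0$ and $f\ge f_0$,*

$$
\limsup_{N\to\infty}\ \sup_{0\le t\le T/(U\sqrt N)}|n_j(t)-\tilde n_j(t)|\le Cu,
$$

*where $\tilde n_j$ are the eigenvalues of Eq. (4.4).*

*Proof.* Set $\Omega=e_+-e_-=1$. As in Theorem 1, the hopping $K$ can be dropped, and $\epsilon_r$ then contributes only phases. Consider one channel. The operators $\hat\psi_\alpha=\hat a_{r\alpha}/\sqrt N$ quantize $\psi\in\mathbb C^2$, with $1/N$ as Planck's constant.

*Classical motion.* The principal symbol of $\hat H_r/N$ is

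$$
h=\sum_\alpha e_\alpha|\psi_\alpha|^2+\tfrac u2(|\psi_L|^4+|\psi_R|^4).
$$

Let $F=(F_1,F_2)$ be $(|\psi|^2,h)$ minus its value at $\psi=\sqrt{\nu_r}\,\xi$. At $u=0$, the set $F=0$ is a regular torus because $p_\pm>0$.

The Liouville–Arnold theorem [17] supplies action-angle variables near this torus, depending smoothly on $u$. In complex form they are $\zeta_\alpha=\psi_\alpha+O(u)$, with actions $I_\alpha=|\zeta_\alpha|^2$. The first-order energy shift is the angular average of the interaction, so

$$
h=\sum_\alpha e_\alpha I_\alpha+\tfrac N2\sum_{\alpha\beta}G_{\alpha\beta}I_\alpha I_\beta+O(u^2).
$$

The same bound holds for derivatives of the remainder. Thus $i\dot\zeta_\alpha=\omega_\alpha(F)\zeta_\alpha$, with

$$
\partial\omega_\alpha/\partial F_2=N(G_{\alpha+}-G_{\alpha-})+O(u^2). \tag{S.1}
$$

*Fluctuations.* Let $\hat F_1,\hat F_2$ be $\hat N_r/N$ and $\hat H_r/N$, centered in the same way. They commute and are conserved. Let $E_k$ be the mean energy of the Fock state $|k,0\rangle$. The tridiagonal form of $\hat H_r$ gives $\|(\hat H_r-E_k)^2|k,0\rangle\|=O(N)$. With Lemma 1, this yields

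$$
\|\hat F_1\Psi\|=O(N^{-1}),\qquad\|\hat F_2\Psi\|=O(N^{-1/2}),\qquad\|\hat F_i\hat F_j\Psi\|=O(N^{-1}). \tag{S.2}
$$

For $k=\nu_rN+O(1)$, write $\sqrt N\hat F_2$ in the basis $|k-j,j\rangle$. At fixed $j$, its diagonal entries tend to zero and its off-diagonal entries approach $-J\sqrt{\nu_r(j+1)}$. These are the entries of an oscillator quadrature. All moments in $|k,0\rangle$ therefore approach those of a centered Gaussian of variance $\nu_rJ^2=\nu_rp_+p_-$.

*Quantum motion.* We use the Weyl calculus [18]. To leading order in $1/N$, products quantize products of symbols and commutators quantize Poisson brackets. A bounded smooth symbol with bounded derivatives gives an operator of norm at most a constant times its supremum, plus $O(N^{-1/2})$. Polynomially growing symbols are bounded on our states, which contain at most $N$ bosons.

Let $\hat\zeta_\alpha$ quantize $\theta(F)\zeta_\alpha$, where $\theta$ is a smooth cutoff equal to one near zero. Let $\ell_\alpha$ be the first-order Taylor polynomial of $\omega_\alpha$ at $F=0$. Taylor's theorem gives

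$$
[\hat\zeta_\alpha,\hat H_r]=\ell_\alpha(\hat F)\hat\zeta_\alpha+\sum_{ij}\hat R_{ij}\hat F_i\hat F_j+O(N^{-1}),
$$

with bounded $\hat R_{ij}$. By Eq. (S.2) and Duhamel's formula,

$$
\hat\zeta_\alpha(t)\Psi=e^{-it\ell_\alpha(\hat F)}\hat\zeta_\alpha\Psi+O(t/N).
$$

Now write $\psi_\alpha-\theta\zeta_\alpha=\theta(\psi_\alpha-\zeta_\alpha)+(1-\theta)\psi_\alpha$. The first term is $O(u)$. The second vanishes near $F=0$, so it is a smooth combination of $F_1$ and $F_2$. By Eq. (S.2), it contributes $O(N^{-1/2})$ at all times. Since $t\le T\sqrt N/u$,

$$
\hat\psi_\alpha(t)\Psi=e^{-it\ell_\alpha(\hat F)}\hat\psi_\alpha\Psi+O(u)+o(1).
$$

Insert this into $\rho$. The constant parts of $\ell_\alpha$ form a diagonal unitary, and the $\hat F_1$ terms are $o(1)$ by Eq. (S.2). At fixed $N_1$, the $\hat F_2$ terms of the two channels are independent and asymptotically Gaussian. The remainder in Eq. (S.1) changes the phases by $O(u^2t/\sqrt N)=O(u)$. The leading term gives phase variances $N\nu_rt^2v(G_\alpha)$, and $N\nu_rt^2v(G_\alpha-G_\beta)$ for phase differences within a channel. Averaging over these Gaussians reproduces Eq. (4.1) up to $O(u)+o(1)$. Weyl's inequality completes the proof. ∎
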